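# Extremal probabilities for $k$-wise independent bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(n,k,p)$ be the largest possible probability that $n$ $k$-wise independent Bernoulli$(p)$ bits are all 1. We determine $M(n,k,p)$ within a factor 3 for all $n$, $k$ and $p$. The formula has a phase transition at $k=2pn$, where zeros of the extremal polynomial start to freeze on the lattice. We also show that the classical moment bounds for atoms and tails of the sum are sharp up to an explicit factor. Finally, for $p\le 1/2$, the least number of $k$-wise independent events of probability $p$ that cover the sample space is $(k+O(k^{1/3}))/(2p)$.

## 1. Introduction

Throughout, $0<p<1$, $q=1-p$, and $S$ is the sum of $n$ $k$-wise independent Bernoulli$(p)$ bits. Thus $M(n,k,p)=\max\Pr[S=n]$. Put
$$F(n,m)=\Pr[\mathrm{Bin}(n,q)\le m].$$

### Previous results

Benjamini, Gurel-Gurevich and Peled [BGP] reduced odd $k$ to even $k$. For even $k$ they proved
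$$M(n,k,p)\le \widetilde M(n,k,p):=\frac{p^n}{F(n,k/2)}. \tag{1}$$
For $k\ge 2qn$ this is within a factor 2 of the trivial bound $M\ge p^n$. The best general lower bound we know is due to Peled, Yadin and Yehudayoff [PYY]. If $k$ is even and $u=(npq-1)/k$ exceeds an absolute constant, then
$$M\ge \frac ck\exp\!\big(-Ck\,e^{-\sqrt{\log u\,\log\log u}}\big)\,\widetilde M .$$
The gap is at least of order $k$, and it is exponential when $k$ is proportional to $n$. The true size of $\widetilde M/M$, and the range of larger $k$, were left open.

Berend, Ernst, Kontorovich and Kumar [BEKK] describe the evaluation of $M$ for all parameters as a long-standing question. They give exact formulas when $p$ or $q$ is $O(1/(n-k))$. Hermann [H] proved a symmetry of the optimal supports that they had conjectured.

For tails with $p=1/2$, Derksen, Ivanov, Lee and Viola [DILV], extending work of Bun and Steinke [BS], showed that the moment bound is sharp up to a factor $2^{O(k)}$ when $k\le (n/9)^{1/3}$. They also found the order of the largest deviation from the binomial law at central thresholds. They asked for the best possible error at every threshold.

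Let $n^*(k,p)$ be the least $n\ge k$ for which $\Pr[S=0]=0$ is possible. This is the least number of $k$-wise independent events of probability $p$ whose union has probability 1. For $p\le1/2$, the bounds of [BGP], with 0 and 1 interchanged, give $n^*\ge k/(2p)$. They also give $n^*=O\big((k/p)\log(1/p)\big)$ when $1/p$ is a prime power.

### New results

**Theorem 1.** Let $0\le k<n$. Define
$$m=\begin{cases}\lfloor k/2\rfloor, & p\ge 1/2,\\[2pt] \min\Big\{\lfloor k/2\rfloor,\ \Big\lfloor \dfrac{p(n-k-1)}{1-2p}\Big\rfloor\Big\}, & p<1/2,\end{cases}
\qquad\quad U=\frac{p^n}{F(n-k+2m,\,m)} .$$
Then
$$\tfrac13\,U\le M(n,k,p)\le U .$$
Moreover, $M(n,k,p)=p^{k-2m}M(n-k+2m,2m,p)$ exactly.

For even $k\le 2p(n-1)$ we have $U=\widetilde M$, so (1) is sharp within a factor 3. When $p\geq 1/2$, this covers every even $k<n$.

For fixed $p<1/2$ and $2p(n-1)\le k<n$, the theorem gives instead
$$M(n,k,p)\asymp_p \sqrt{n-k}\;p^kq^{n-k}. \tag{2}$$
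Here (1) is too large by an exponential factor once $k/n$ exceeds $2p$ by a fixed amount. The constant 3 cannot be replaced by any number below 2. These claims are verified at the end of Section 4.

For the next result, let $\mathcal M$ be the set of probability measures on the real interval $[0,n]$ whose first $k$ moments are those of $X\sim\mathrm{Bin}(n,p)$. Put
$$\Lambda(t)=\max_{\mu\in\mathcal M}\mu(\{t\}),\qquad T(t)=\max_{\mu\in\mathcal M}\mu([t,n]).$$
These are the classical Chebyshev–Markov bounds. Formula (13) below gives $\Lambda$ explicitly, and $\Lambda(n)=\widetilde M$ for even $k$.

**Theorem 2.** Let $1\le k\le n$, and suppose that $\alpha:=\frac{k}{2(n+1)}\le\min(p,q)$. Put
$$\gamma=\sqrt{(1-\alpha/p)(1-\alpha/q)} .$$
For every $t\in\{0,\dots,n\}$ the following hold, with maxima taken over all $k$-wise independent laws.

(a) $\gamma\Lambda(t)\le\max\Pr[S=t]\le\Lambda(t)$.

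(b) $\gamma T(t)\le\max\Pr[S\ge t]\le T(t)$.

(c) Let $\mathcal E(t)$ be the larger of $\max|\Pr[S\ge t]-\Pr[X\ge t]|$ and $\max|\Pr[S> t]-\Pr[X> t]|$. If $k+2\le npq/8$, then $\frac3{16}\Lambda(t)\le\mathcal E(t)\le\Lambda(t)$.

In particular, $M=(1-O(k/(npq)))\widetilde M$ for even $k$. So (1) is asymptotically exact whenever $k=o(npq)$. For $p=1/2$ we have $\gamma=1-k/(n+1)$. Part (c) answers the question of [DILV] up to an absolute constant for $k\le n/32-2$, with the strict and non-strict tests at $t$ taken together.

**Theorem 3.** There is an absolute constant $C$ such that, for all $k\ge1$ and $0<p\le 1/2$,
$$k\le 2p\,n^*(k,p)\le k+C\big(1+((1-2p)k)^{1/3}\big).$$

The upper bound is new. It removes the logarithm and the prime-power hypothesis, and it has the correct leading constant.

### Method

A related setting is Lin and Wong's analysis of the discrete Chebyshev polynomials [LW]. Near an endpoint, the zeros of those polynomials are frozen on the lattice. Following [WW], Lin and Wong represent the frozen zeros by an explicit Gamma factor, and so obtain formulas valid up to the endpoint. They combine this with the particle–hole transformation of [BKMM] and with Airy behaviour at the edge of the frozen region.

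We carry the picture of frozen zeros and the particle–hole viewpoint over to a linear program, where a Gamma factor and an Airy peak resembling theirs also appear. For $k>2pn$, an extremal polynomial has a frozen block of zeros. This block contributes a factor $\Gamma(x+1)/\Gamma(x-s+1)$, which can be removed exactly (Section 3). After its removal, the remaining problem is controlled by a positive definite quadratic form (Sections 4 and 5). Theorem 3 comes from the particle–hole transformation and an Airy peak (Section 6). No Riemann–Hilbert analysis is needed.

## 2. Preliminaries

Write $w_n(x)=\binom nxp^xq^{n-x}$, which is zero outside $\{0,\dots,n\}$, and $E_nf=\sum_x w_n(x)f(x)$. We suppress $p$ in $M(n,k)$.

Call a probability vector $\nu$ on $\{0,\dots,n\}$ *admissible* if $\sum_x\nu(x)P(x)=E_nP$ whenever $\deg P\le k$. The possible laws of $S$ are exactly the admissible vectors. Indeed, $k$-wise independence determines $E\binom Sj$ for $j\le k$. Conversely, given an admissible $\nu$, draw $S$ from $\nu$ and choose a uniformly random string with $S$ ones.

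For $k\le n$, let $\mathcal C_{n,k}$ be the cone of real polynomials of degree at most $k$ that are nonnegative on $\{0,\dots,n\}$. Linear programming duality gives
$$M(n,k)=\min\{E_nP:\ P\in\mathcal C_{n,k},\ P(n)=1\}. \tag{3}$$
The next lemma is classical; see [P] and [KN].

**Lemma 1.** The cone $\mathcal C_{n,k}$ is generated by finitely many polynomials of the form
$$P(x)=x^a(n-x)^bB(x-a)B(x-a+1), \tag{4}$$
where $a,b\in\{0,1\}$, $B$ is real, and $a+b+2\deg B=k$. The minimum in (3) is attained at such a polynomial with $b=0$.

*Proof.* The cone is polyhedral and pointed. A polynomial spanning an extreme ray therefore has $k$ distinct zeros in $\{0,\dots,n\}$, and these are simple. By nonnegativity, a maximal run of consecutive zeros containing neither $0$ nor $n$ has even length. After removing $0$ or $n$ from any run of odd length, the zeros split into pairs $\{z,z+1\}$. This gives (4).

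Since $E_n\ge0$ on the cone, the ratio $E_nP/P(n)$ is minimized at a generator with $P(n)>0$. ∎

For $a,b\in\{0,1\}$ we have
$$x^a(n-x)^b\,w_n(x)=\frac{n!\,p^aq^b}{(n-a-b)!}\,w_{n-a-b}(x-a). \tag{5}$$

Put $r=q/p$, and define the Krawtchouk polynomials by
$$\sum_j K^n_j(x)z^j=(1+rz)^x(1-z)^{n-x}.$$
Then $\deg K_j^n=j$. With $W_j=\binom njr^j$, the generating function gives
$$E_n[K^n_iK^n_j]=\delta_{ij}W_j,\qquad K^n_j(n)=W_j .$$
It also gives, for $1\le j\le n$,
$$K_j^n(1)=\Big(1-\frac j{pn}\Big)K_j^n(0),\qquad K_j^n(0)\ne0. \tag{6}$$

Let $Z=\sum_{j\le m}W_j=p^{-n}F(n,m)$. Taking $P=Z^{-2}(\sum_{j\le m}K_j^n)^2$ in (3) gives $M(n,2m)\le1/Z$, which is (1).

## 3. Removing the frozen zeros

**Lemma 2.** Let $1\le k\le n$. Suppose that $k$ is odd, or that $k=2j$ with $j\ge p(n-1)$. Then
$$M(n,k)=p\,M(n-1,k-1).$$

The odd case is due to [BGP].

*Proof.* The elements of $\mathcal C_{n,k}$ vanishing at $0$ are the polynomials $P(x)=\frac xnP_1(x-1)$ with $P_1\in\mathcal C_{n-1,k-1}$. They satisfy $P(n)=P_1(n-1)$ and, by (5), $E_nP=pE_{n-1}P_1$. So it suffices to find a minimizer in (3) that vanishes at $0$.

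For odd $k$, Lemma 1 provides one, because $b=0$ forces $a=1$.

Let $k=2j$ with $j\ge p(n-1)$, and put $K=K_j^{n-1}$. By (6), $K$ has a zero $\xi\in(0,1]$. The polynomial
$$H(x)=(n-x)\frac{K(x)^2}{x-\xi}$$
has degree $k$. It is nonnegative on $\{1,\dots,n\}$, with $H(n)=0$ and $H(0)<0$. By (5) and orthogonality,
$$E_nH=nq\,E_{n-1}\Big[K\cdot\frac{K}{x-\xi}\Big]=0 .$$
If $P$ is any minimizer, then $P+\frac{P(0)}{|H(0)|}H$ is a minimizer vanishing at $0$. ∎

Applying the lemma $s$ times extracts the factor $x(x-1)\cdots(x-s+1)=\Gamma(x+1)/\Gamma(x-s+1)$.

## 4. A quadratic form, and the proof of Theorem 1

By Lemma 1, for $k=2m$ there is a minimizer $P(x)=B(x)B(x+1)$. We now drop the requirement that $B$ have integer zeros, and study
$$\mathcal Q(B)=E_n[B(x)B(x+1)]$$
for all real $B$ of degree at most $m\le n$.

Put $N=n+1$ and $V_j=\binom Njr^j$. With $W_{-1}=0$,
$$W_j=(1-j/N)V_j,\qquad rW_{j-1}=(j/N)V_j. \tag{7}$$
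Expand $B=\sum_{j\le m}c_jK_j^N$ and set $c_{m+1}=0$. The generating function gives
$$B(x)=\sum_{j\le m}(c_j-c_{j+1})K_j^n(x),\qquad B(x+1)=\sum_{j\le m}(c_j+rc_{j+1})K_j^n(x). \tag{8}$$
Hence
$$\mathcal Q(B)=\sum_{j\le m}W_j(c_j-c_{j+1})(c_j+rc_{j+1}).$$

Let $Y\sim\mathrm{Bin}(N,q)$, and define
$$\delta=Nq-m,\qquad \ell=E[\,m-Y\mid Y\le m\,].$$

**Lemma 3.** If $m<N\min(p,q)$ and $\deg B\le m$, then $\mathcal Q(B)\ge 0$ and
$$B(n)B(n+1)\le\big(1+\sqrt{1+\ell/\delta}\,\big)\,Z\,\mathcal Q(B).$$

*Proof.* Put $Z'=\sum_{j\le m}V_j$. For $f\in\mathbb R^{m+1}$ write
$$\langle f\rangle=\frac1{Z'}\sum_{j\le m}V_jf_j=E[f_Y\mid Y\le m].$$
Let $y_j=q-j/N$ and $\epsilon=\max(q-p,0)$. Then $y_j-\epsilon=\min(p,q)-j/N>0$ for $j\le m$. So
$$[f,g]=\langle(y-\epsilon)fg\rangle+\epsilon\langle f\rangle\langle g\rangle$$
is an inner product.

From (7) we get $Z\ge pZ'$ and
$$W_j-W_{j-1}=\frac{q-j/N}{q}V_j,\qquad W_j-r^2W_{j-1}=\frac{p-j/N}{p}V_j .$$
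Evaluating (8) at $x=n$ gives
$$B(n)=\frac{Z'}q\langle yc\rangle=\frac{Z'}{q}[c,1],\qquad B(n+1)=Z'\langle c\rangle. \tag{9}$$

We claim that
$$Z\,\mathcal Q(B)\ge\frac{Z'^2}{2q}[c,c]. \tag{10}$$

Suppose first that $p\ge q$, so that $r\le1$ and $\epsilon=0$. Use the identity
$$(u-v)(u+rv)=\tfrac1{2p}(u^2-v^2)+\tfrac{1-r}2(u-v)^2 .$$
Dropping the last term and summing by parts gives $\mathcal Q(B)\ge\frac{Z'}{2pq}\langle yc^2\rangle$. Since $Z\ge pZ'$, this implies (10).

If $p<q$, use instead
$$(u-v)(u+rv)=\tfrac1{2q}(u^2-r^2v^2)+\tfrac{\epsilon}{2q}(u+rv)^2 .$$
Summing by parts gives
$$\mathcal Q(B)=\frac{Z'}{2pq}\langle(y-\epsilon)c^2\rangle+\frac\epsilon{2q}\sum_{j\le m}W_j(c_j+rc_{j+1})^2 .$$
By Cauchy–Schwarz, the last sum is at least $B(n+1)^2/Z=Z'^2\langle c\rangle^2/Z$. Together with $Z\ge pZ'$, this proves (10).

Let $e$ be the vector with $[f,e]=\langle f\rangle$ for all $f$. Since
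$$[f,f]\ge(y_m-\epsilon)\langle f^2\rangle+\epsilon\langle f\rangle^2\ge y_m\langle f\rangle^2,$$
we have $[e,e]\le1/y_m=N/\delta$. Also $[1,e]=1$ and $[1,1]=\langle y\rangle=(\delta+\ell)/N$.

Apply Cauchy–Schwarz to $e$ and the reflection of $1$ in the line through $c$. This gives Buzano's inequality
$$2[c,1][c,e]\le\big([1,e]+\sqrt{[1,1][e,e]}\big)[c,c]\le\big(1+\sqrt{1+\ell/\delta}\,\big)[c,c].$$
Combining it with (9) and (10) completes the proof. ∎

**Lemma 4.** If $1\le m\le n/2$ and $F(n,m)<1/3$, then $\delta>0$ and $\ell<3\delta$.

*Proof.* Let $g(t)=\Pr[\mathrm{Bin}(N,t)\le m]$, a decreasing function of $t$. We have $g(q)\le F(n,m)<1/3$. An integer mean of a binomial law is also a median [KB], so $g(m/N)\ge1/2$. Hence $\delta>0$.

The standard Stirling bound gives
$$-\frac{g'(t)}N=\binom nmt^m(1-t)^{n-m}\le\sqrt{\frac n{2\pi m(n-m)}}\le\frac1{\sqrt{\pi m}} .$$
Integrating from $m/N$ to $q$ yields $1/6<\delta/\sqrt{\pi m}$. Thus $m<12\delta^2$.

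Let $\pi_j=\Pr[Y=j]$. Multiply the identity $q(N-j)\pi_j=p(j+1)\pi_{j+1}$ by $m-j$ and sum over $0\le j\le m$. After rearranging,
$$\sum_{j\le m}(Nq-j)(m-j)\pi_j=p\sum_{j\le m}j\pi_j .$$
Since $Nq-j=\delta+(m-j)$, Jensen's inequality gives $\ell^2+\delta\ell\le m<12\delta^2$. Therefore $\ell<3\delta$. ∎

**Proof of Theorem 1.** Put $d=n-k\ge1$ and $n'=d+2m$.

For the pair $(d+2j,2j)$, the hypothesis of Lemma 2 reads $j(1-2p)\ge p(d-1)$. By the definition of $m$, it holds for every integer $j$ with $m<j\le k/2$. Repeated use of Lemma 2 gives
$$M(n,k)=p^{k-2m}M(n',2m).$$
Also $U=p^{k-2m}\widetilde M(n',2m)$. In view of (1), it remains to prove that $M(n',2m)\ge\widetilde M(n',2m)/3$.

The definition of $m$ ensures that $m\le p(n'-1)$ and $2m<n'$. Rename $n'$ as $n$.

If $m=0$, then $M=\widetilde M=1$. If $F(n,m)\ge1/3$, then $M\ge p^n\ge\widetilde M/3$.

Otherwise Lemma 4 gives $m<Nq$ and $\ell<3\delta$. Since also $m<Np$, Lemma 3 applies to the minimizer $P(x)=B(x)B(x+1)$. It yields
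$$1=P(n)\le 3Z\,E_nP=3M/\widetilde M. \qquad ∎$$

**Proof of (2).** Fix $p<1/2$. Successive terms of the sum $F(d+2j,j)$ increase by a factor of at least $r>1$. So the sum is comparable to its last term:
$$F(d+2j,j)\asymp_p(p/q)^d\,w_{d+2j}(j).$$
If $k\ge2p(n-1)$, then $m=\lfloor p(d-1)/(1-2p)\rfloor$. Hence $|m-pn'|\le1$ and $n'\asymp_pd$. Stirling's formula gives $w_{n'}(m)\asymp_pd^{-1/2}$, and (2) follows.

For even $k$, taking $j=k/2$ gives $\widetilde M\asymp_pp^kq^d/w_n(k/2)$. This exceeds (2) exponentially when $k/n-2p$ is bounded below by a positive constant. ∎

**The constant is at least 2.** Let $n$ be odd, $k=n-1$ and $p=\frac12+n^{-2/3}$. The admissible laws have the form $w_n(x)-s(-1)^x\binom nx$. Nonnegativity at $x=0$ gives $s\le q^n$, so $M\le p^n+q^n=(1+o(1))p^n$. On the other hand, $U=(2+o(1))p^n$ by the central limit theorem.

## 5. Proof of Theorem 2

Write $B_+(x)=B(x+1)$. The first inequality below is the familiar bound of total influence by degree.

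**Lemma 5.** If $\deg B\le m\le n$ and $\alpha\ge m/(n+1)$, then
$$pq\,E_n(B_+-B)^2\le\alpha\,E_{n+1}B^2 .$$
Consequently,
$$2E_n[BB_+]\ge(1-\alpha/p)\,E_nB^2+(1-\alpha/q)\,E_nB_+^2. \tag{11}$$

*Proof.* By (8), $B_+-B=p^{-1}\sum_j c_{j+1}K_j^n$. Using (7),
$$pq\,E_n(B_+-B)^2=\sum_{j\le m}\frac jN\,V_jc_j^2\le\alpha\,E_{n+1}B^2 .$$
To get (11), substitute $E_{n+1}B^2=E_n[qB^2+pB_+^2]$ and expand the square. ∎

**Lemma 6.** For every $\mu\in\mathcal M$ there is an admissible $\nu$ with $\nu(t)\ge\gamma\,\mu(\{t\})$ for all $t\in\{0,\dots,n\}$.

*Proof.* Let $P$ be a generator (4), and put
$$P^*(x)=\tfrac12x^a(n-x)^b\Big[(1-\tfrac\alpha p)B(x-a)^2+(1-\tfrac\alpha q)B(x-a+1)^2\Big].$$
Then $\deg P^*\le k$. By the AM–GM inequality, $P^*\ge\gamma|P|$ on $[0,n]$.

We have
$$\frac{\deg B}{n-a-b+1}=\frac{k-a-b}{2(n+1-a-b)}\le\alpha .$$
So (5), and (11) with $n-a-b$ in place of $n$, give $E_nP^*\le E_nP$. Therefore
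$$\gamma\sum_{t=0}^n\mu(\{t\})P(t)\le\int P^*d\mu=E_nP^*\le E_nP .$$

It follows that the linear functional $P\mapsto E_nP-\gamma\sum_t\mu(\{t\})P(t)$ is nonnegative on $\mathcal C_{n,k}$. By Farkas' lemma, on polynomials of degree at most $k$ it equals $\sum_t\eta_tP(t)$ for some $\eta_t\ge0$. Take $\nu(t)=\gamma\mu(\{t\})+\eta_t$. ∎

We use three classical facts from [KN, Chapters III and IV]. They apply because $E_nP>0$ for every nonzero $P$ of degree at most $k\le n$ that is nonnegative on $[0,n]$.

1. (Chebyshev–Markov inequalities.) For each $t\in[0,n]$ there is $\sigma_t\in\mathcal M$ such that, for all $\mu\in\mathcal M$,
$$\sigma_t((t,n])\le\mu((t,n])\le\mu([t,n])\le\sigma_t([t,n]). \tag{12}$$
In particular, $\sigma_t(\{t\})=\Lambda(t)$ and $\sigma_t([t,n])=T(t)$.
2. $\Lambda(t)$ is the minimum of $E_nP$ over polynomials of degree at most $k$ with $P\ge0$ on $[0,n]$ and $P(t)=1$.
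3. (Markov–Lukács.) Each such polynomial is a sum of terms $x^a(n-x)^bA(x)^2$ of degree at most $k$, where $a,b\in\{0,1\}$ and $a+b\equiv k\pmod 2$.

Define
$$\rho_m^n(t)=\max_{\deg A\le m}\frac{w_n(t)A(t)^2}{E_nA^2}=w_n(t)\sum_{j\le m}\frac{K_j^n(t)^2}{\binom njr^j}.$$
Facts 2 and 3, together with (5), give for integer $t$
$$\frac{w_n(t)}{\Lambda(t)}=\max_{\substack{a,b\in\{0,1\}\\ a+b\equiv k\ (2)}}\rho^{\,n-a-b}_{(k-a-b)/2}(t-a). \tag{13}$$

**Lemma 7.** If $m<n$ and $\beta\ge(m+1)/(npq)$, then $\rho_m^n(t)\le2\sqrt\beta+\beta$ for every integer $t$.

*Proof.* Let $\deg A\le m$ and $E_nA^2=1$. Consider the finitely supported sequence
$$\dots,\ w_{n-1}(x-1)A(x)^2,\ \ w_{n-1}(x)A(x)^2,\ \ w_{n-1}(x)A(x+1)^2,\ \dots$$
The number $w_n(t)A(t)^2$ is a convex combination of two of its terms. Hence it is at most half the total variation of the sequence. Since $w_{n-1}(x-1)-w_{n-1}(x)=w_n(x)(x-np)/(npq)$, that variation equals
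$$\frac{E_n[\,|x-np|A^2]}{npq}+E_{n-1}|A_+^2-A^2| .$$

In the orthonormal Krawtchouk basis, multiplication by $x-np$ is tridiagonal. Its diagonal entries are $j(q-p)$, and its off-diagonal entries are $\sqrt{pq(j+1)(n-j)}$. So the $L^2(w_n)$ norm of $(x-np)A$ is at most $m+2\sqrt{npq(m+1)}$. By Cauchy–Schwarz, the first term is at most $\beta+2\sqrt\beta$.

For the second term, put $\Delta=A_+-A$ and $\bar A=qA+pA_+$. Then
$$A_+^2-A^2=2\bar A\Delta+(q-p)\Delta^2 .$$
Jensen's inequality gives $E_{n-1}\bar A^2\le1$, and Lemma 5 gives $E_{n-1}\Delta^2\le\beta$. So the second term is also at most $2\sqrt\beta+\beta$. ∎

**Proof of Theorem 2.** All the upper bounds follow from (12), since admissible laws, including the binomial law, lie in $\mathcal M$.

Apply Lemma 6 to $\sigma_t$. The resulting $\nu$ has $\nu(t)\ge\gamma\Lambda(t)$, which proves (a). By (12),
$$\nu([t,n])\ge\gamma\Lambda(t)+\sigma_t((t,n])\ge\gamma T(t),$$
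which proves (b).

For (c), the hypothesis gives $\gamma\ge1-\alpha/\min(p,q)\ge15/16$. It also gives
$$\frac{(k-a-b)/2+1}{(n-a-b)pq}\le\frac{k+2}{2npq}\le\frac1{16}.$$
By (13) and Lemma 7, $w_n(t)\le\frac9{16}\Lambda(t)$. Therefore
$$2\mathcal E(t)\ge\nu(t)-w_n(t)\ge\tfrac6{16}\Lambda(t). \qquad ∎$$

## 6. Proof of Theorem 3

### The lower bound

This bound is from [BGP], and we include a short proof. Suppose that $2pn<k\le n$, and let $j=\lceil k/2\rceil>pn$. By (6), $K_j^n$ has a zero $\xi\in(0,1)$. Put $A=K_j^n/(x-\xi)$.

The polynomial $(1-x)A^2$ has degree at most $k$ and is nonpositive on $\{1,\dots,n\}$. By orthogonality, its mean is $(1-\xi)E_nA^2>0$. So every admissible law has positive mass at $0$.

### The upper bound

The first step is a particle–hole transformation.

**Lemma 8.** Let $R$ be a real polynomial of degree at most $h$, and put $f(y)=(p/q)^yR(y)$. Suppose that an integer $n_1\ge k+h+1$ satisfies
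$$|f(n_1)|=\max_{y\in\{0,\dots,n_1\}}|f(y)|>0 .$$
Then $n^*(k,p)\le k+h+1$.

*Proof.* For $0\le x\le n_1$ define
$$\nu(x)=w_{n_1}(x)\Big(1-(-1)^x\frac{f(n_1-x)}{f(n_1)}\Big).$$
Then $\nu\ge0$ and $\nu(0)=0$. The difference $\nu-w_{n_1}$ is a constant multiple of $(-1)^x\binom{n_1}xR(n_1-x)$. It therefore annihilates all polynomials of degree at most $n_1-h-1$.

We obtain $n_1$ bits that are $(n_1-h-1)$-wise independent and never all 0. Condition on $n_1-h-1-k$ specified bits being 0. The remaining $k+h+1$ bits are $k$-wise independent and never all 0. ∎

For $p=1/2$, taking $R=1$ gives $n^*\le k+1$. Now let $p<1/2$, and put
$$\epsilon=1-2p,\qquad \eta=1-\epsilon^2=4pq .$$
For integers $D\ge1$ and $y\ge0$ define
$$f(y)=\int_{\mathbb R}\Big(\frac{1+it}{1-it}\Big)^D\Big(\frac{1-i\epsilon t}{1+i\epsilon t}\Big)^y\frac{dt}{(1+t^2)^2}.$$
This is real, by the symmetry $t\mapsto-t$. The only pole in the lower half-plane is $t=-i$. It has order $D+2$, and the second fraction equals $p/q$ there. By the residue theorem, $f(y)=(p/q)^yR(y)$ with $R$ real and $\deg R\le D+1$. In particular, $f(y)\to0$ as $y\to\infty$.

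**Lemma 9.** There are absolute constants $\tau_0,C_1$ with the following property. If $\tau:=\eta D\ge\tau_0$, then $|f|$ attains a positive maximum over the nonnegative integers at some $n_1$ with
$$\epsilon n_1\ge D-C_1\tau^{1/3}.$$

*Proof.* Substituting $t=\tan\theta$ gives
$$f(y)=2\,\mathrm{Re}\int_0^{\pi/2}e^{i\Phi(\theta)}\cos^2\theta\,d\theta,\qquad \Phi(\theta)=2D\theta-2y\arctan(\epsilon\tan\theta).$$
We have $\Phi'=2(D-G)$, where
$$G(\theta)=\frac{\epsilon y}{1-\eta\sin^2\theta}$$
is nondecreasing. Put $s=D-\epsilon y$.

We use van der Corput's estimates [S, Chapter VIII]. On any interval, $\int e^{i\Phi}=O(1/\kappa)$ if $\Phi'$ is monotone and $|\Phi'|\ge\kappa$. Also $\int e^{i\Phi}=O(\kappa^{-1/2})$ if $|\Phi''|\ge\kappa$. All implied constants below are absolute.

*Step 1: $f$ is small when $s$ is large.* Let $s>0$, and note that $s\le D$. Fix $\theta_1<\pi/2$ and put $J(\theta_1)=\int_0^{\theta_1}e^{i\Phi}$. Split $[0,\theta_1]$ into two intervals, according to whether $G\le D-s/2$ or not.

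On the first interval, $\Phi'\ge s$. On the second, $G\ge D/2$ and
$$\eta\sin^2\theta=1-\frac{D-s}{G}\ge\frac s{2D}.$$
So on the second interval
$$|\Phi''|=\frac{4G\eta\sin\theta\cos\theta}{1-\eta\sin^2\theta}\ge2\tau\sin\theta\cos\theta\ge\sqrt{2s\tau}\,\cos\theta_1 .$$
Hence
$$J(\theta_1)=O\big(s^{-1}+(s\tau)^{-1/4}(\cos\theta_1)^{-1/2}\big).$$
Integration by parts gives $f(y)=4\,\mathrm{Re}\int_0^{\pi/2}J(\theta)\sin\theta\cos\theta\,d\theta$. Therefore
$$f(y)=O\big(s^{-1}+(s\tau)^{-1/4}\big). \tag{14}$$

*Step 2: the Airy peak.* Take $y=\lceil D/\epsilon\rceil$. Then $-1<s\le0$ and $\tau\le\epsilon y\eta\le\tau+1$. Moreover,
$$\Phi'=2s-\frac{2\epsilon y\eta\sin^2\theta}{1-\eta\sin^2\theta},$$
so $|\Phi'|\ge2\tau\sin^2\theta$.

Fix $L\ge1$. By the first-derivative estimate and the monotonicity of $\cos^2\theta$, the range $\theta\ge L\tau^{-1/3}$ contributes $O(L^{-2}\tau^{-1/3})$ to $f(y)$.

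On the remaining range write $\theta=u\tau^{-1/3}$. As $\tau\to\infty$, we have $\Phi\to-2u^3/3$ uniformly in $0\le u\le L$ and in $p$. Letting first $\tau\to\infty$ and then $L\to\infty$, we obtain, uniformly in $p$,
$$\tau^{1/3}f(\lceil D/\epsilon\rceil)\longrightarrow2\int_0^\infty\cos(2u^3/3)\,du=2^{2/3}\pi\,\mathrm{Ai}(0)>0 .$$

Thus $\max|f|\ge c\tau^{-1/3}$ for $\tau\ge\tau_0$, with absolute constants $c>0$ and $\tau_0$. By (14), $f(y)=O(C_1^{-1/4}\tau^{-1/3})$ whenever $s\ge C_1\tau^{1/3}$ and $C_1\ge1$. For large $C_1$, no such $y$ is a maximizer. ∎

To finish the proof, put $z=2pD=(1-\epsilon)D$, so that $z\le\tau\le2z$. By Lemma 9, Lemma 8 applies with $h=D+1$ provided that
$$z\ge\tau_0\qquad\text{and}\qquad z-C_1(2z)^{1/3}\ge\epsilon(k+2).$$
The available values of $z$ are spaced $2p<1$ apart. So both conditions can be met with
$$z\le\epsilon k+C_2\big(1+(\epsilon k)^{1/3}\big)$$
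for an absolute constant $C_2$. Since $2p+\epsilon=1$, we conclude that
$$2p\,n^*\le2p(k+D+2)\le k+2+C_2\big(1+(\epsilon k)^{1/3}\big). \qquad ∎$$

## 7. What remains open

The best constant in Theorem 1 lies in $[2,3]$, and we have not determined it. We have not shown that the exponent $1/3$ in Theorem 3 is optimal. Theorem 2 does not treat general thresholds when $k>2(n+1)\min(p,q)$.
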